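# Reconstruction algebras as quotients of preprojective algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach a symmetric Kac–Moody algebra to every rational surface singularity. Its diagram is the dual graph of the minimal resolution, with the self-intersection numbers forgotten and one vertex added. We prove that Wemyss's reconstruction algebra is a quotient of the completed preprojective algebra of this diagram, and that it surjects onto the path algebra. Hence its stable modules have roots as dimension vectors, its moduli spaces embed in Nakajima quiver varieties, and its composition Hall algebra is the positive half of the enveloping algebra. We also prove a root theorem for simple one-dimensional sheaves on any smooth surface, and deduce an ADE classification in the style of Gabriel's theorem.

## 1. Introduction

Let $X$ be the minimal resolution of a rational surface singularity over $\mathbb C$. It is derived equivalent to a quiver with relations, the reconstruction algebra $\Lambda$ [VdB1, We]. For a Kleinian singularity, $\Lambda$ is a preprojective algebra and its modules are governed by an affine Lie algebra. In this paper we show that a Kac–Moody algebra governs them for every rational singularity, although $X$ is then not symplectic.

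### 1.1. Motivations and general background

The McKay correspondence for finite subgroups of $\mathrm{SL}(2,\mathbb C)$ has two sides. The first matches exceptional curves with reflexive modules and leads to a derived equivalence. Wunram, Van den Bergh and Wemyss extended it to all rational singularities [Wu, VdB1, We].

The second side is Lie-theoretic. The relations of the McKay quiver are moment map equations, stable modules have roots as dimension vectors [CB2], and functions on the varieties of modules realize an enveloping algebra [Lu1, KV]. These facts underlie the theory of quiver varieties [Na] and the birational geometry of Hilbert schemes of points on Kleinian surfaces [BC, CY]. Their proofs use the triviality of the canonical bundle. We know of no previous extension to general rational singularities.

Bartocci, Bruzzo, Lanza and Rava [BBLR] met this problem for the total spaces $X_n$ of $\mathcal O_{\mathbb P^1}(-n)$. They described $\operatorname{Hilb}^c(X_n)$ by a framed reconstruction algebra, whose quiver is not a double for $n\ne2$. They left open a moment map interpretation of the relations, the chamber structure of the stability parameters, and the study of the associated Hall algebras.

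Our starting point is that $X$ always carries holomorphic 2-forms. A general one vanishes somewhere on each exceptional curve of self-intersection at most $-3$, but it is nondegenerate enough to produce a moment map equation.

### 1.2. Contents of the paper

Let $E_i$, $i\in I$, be the exceptional curves, $\Gamma$ their dual graph, and $Z$ the fundamental cycle. Define $\widetilde\Gamma$ by adding to $\Gamma$ a vertex $0$, joined to $i$ by $-Z\cdot E_i$ edges. Let $\mathfrak n^+$ be the positive part of the Kac–Moody algebra of $\widetilde\Gamma$. Let $Q$ be any orientation of $\widetilde\Gamma$ in which $0$ is a source. We call an object a *brick* if its only endomorphisms are scalars; stable objects are bricks.

**Theorem A.** *For every rational surface singularity there are surjective homomorphisms*
$$\widehat\Pi(Q)\longrightarrow\Lambda\longrightarrow\mathbb CQ$$
*whose composition is the standard projection from the completed preprojective algebra to the path algebra. Consequently:*

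1. *the dimension vector of every brick over $\Lambda$ is a positive root of $\widetilde\Gamma$, and every Schur root of $Q$ occurs;*
2. *the moduli spaces of framed finite-dimensional $\Lambda$-modules are closed subvarieties of Nakajima quiver varieties of type $\widetilde\Gamma$;*
3. *the Hall algebra of constructible functions generated by the simple $\Lambda$-modules is $U(\mathfrak n^+)$.*

For a Kleinian singularity $\widetilde\Gamma$ is the affine Dynkin diagram. For $X_n$ with $n\geq3$ it is the hyperbolic diagram with two vertices and $n$ edges.

Sheaves obey a further constraint, which involves the smaller graph $\Gamma$ and holds on any surface. Let $D=\bigcup C_i$ be a reduced projective curve in a smooth surface. Let $\Gamma(D)$ be the graph with $C_i\cdot C_j$ edges between $i\neq j$ and $p_a(C_i)$ loops at $i$. Call $D$ *minimal* if none of its smooth rational components has self-intersection $\ge-1$. This holds for every curve on a surface with nef canonical class, and for the exceptional curve of every minimal resolution.

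**Theorem B.** *Let $D$ be minimal and connected. If a one-dimensional brick has support cycle $\sum d_iC_i$, then $d$ is a positive root of $\Gamma(D)$. In particular,*
$$\Big(\sum d_iC_i\Big)^2+\sum d_i^2\,K\cdot C_i\ \ge\ -2.\tag{1.1}$$
*There are finitely many such bricks, up to twisting by line bundles on the formal neighbourhood of $D$, if and only if $\Gamma(D)$ is a Dynkin diagram of type $A$, $D$ or $E$. In that case their cycles are exactly the positive roots.*

The self-intersection numbers do not enter this criterion. It covers all quotient singularities and many others. Inequality (1.1) is Mukai's inequality when $K=0$, and says $p_a\ge0$ when the cycle is reduced. A version for nonminimal curves is included in Theorem 3.1. Earlier classifications concern vector bundles on reduced curves [DG] and sheaves on chains of $(-2)$-curves [IU].

Section 2 collects known material. In Section 3 we prove Theorem B, by modifying the formal neighbourhood of $D$ so that its smooth rational components become $(-2)$-curves. Section 4 contains the proof of Theorem A and its consequences for stability parameters and for $\operatorname{Hilb}^c(X_n)$. Appendix A supplies the step that uses cyclic homology.

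### 1.3. Further developments

In general our results place the dimension vectors of bricks between the Schur roots and all roots. We do not determine which of the remaining roots occur. It would also be interesting to describe the elements of Lusztig's semicanonical basis singled out by Corollary 4.4(ii). The Poisson structures and the cohomological Hall algebras mentioned in [BBLR] are not treated here.

## 2. Background material

**Roots.** Let $\Gamma$ be a graph with vertex set $I$, with $g_i$ loops at $i$ and $c_{ij}$ edges between $i\ne j$. Put $(e_i,e_i)=2-2g_i$ and $(e_i,e_j)=-c_{ij}$. The Weyl group is generated by the reflections $s_id=d-(d,e_i)e_i$ at loop-free vertices.

The *real roots* are the Weyl translates of the loop-free $e_i$. The positive *imaginary roots* are the translates of the nonzero $d\in\mathbb N^I$ with connected support and $(d,e_i)\le0$ for all $i$ [Ka]. Every root satisfies $(d,d)\le2$, with equality exactly for real roots. Induction on $\sum d_i$ gives the following criterion.

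> **(R)** Let $\Sigma\subset\mathbb N^I\setminus\{0\}$ consist of vectors with connected support. Suppose that $s_id\in\Sigma$ whenever $d\in\Sigma$, $d\ne e_i$ and $(d,e_i)>0$. Then $\Sigma$ consists of positive roots.

Note that $(d,e_i)>0$ forces $i$ to be loop-free and $d_i>0$.

The *Schur roots* of an acyclic quiver are the dimension vectors of its bricks. All positive roots are Schur roots for a Dynkin quiver, and for the Kronecker quiver $K_n$ with $n\ge3$ arrows. A connected acyclic quiver which is not Dynkin has infinitely many Schur roots [Ka].

**Preprojective algebras.** Let $Q$ be acyclic. Add a reverse arrow $a^*$ for each arrow $a$. The algebra $\Pi(Q)$ is the quotient of the resulting path algebra by $\sum_a[a,a^*]$, and $\widehat\Pi(Q)$ is its completion at the arrow ideal. For finite-dimensional modules there is a functorial duality $\operatorname{Ext}^1(M,N)\cong\operatorname{Ext}^1(N,M)^*$ [GLS], and by [CB1]
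$$\operatorname{ext}^1(M,N)=\hom(M,N)+\hom(N,M)-(\underline\dim M,\underline\dim N).\tag{2.1}$$

Let $A$ be a quotient of $\widehat\Pi(Q)$ with the same simple modules, and $\operatorname{Rep}(A,v)$ its variety of modules of dimension vector $v$. Invariant constructible functions on these varieties form an algebra under
$$(f*g)(M)=\int_{N\subseteq M}f(N)\,g(M/N)\,d\chi ,$$
where $\chi$ is the Euler characteristic. The *composition algebra* $\mathcal M(A)$ is the subalgebra generated by the characteristic functions of the simple modules. We use two results of Lusztig [Lu1, §§10, 12], [Lu2]; the statement on $\mathbb CQ$ goes back to Schofield.

* **(L1)** $\operatorname{Rep}(\widehat\Pi(Q),v)$ has pure dimension $\dim\operatorname{Rep}(\mathbb CQ,v)$.
* **(L2)** Sending Chevalley generators to characteristic functions defines isomorphisms from $U(\mathfrak n^+)$ to $\mathcal M(\widehat\Pi(Q))$ and to $\mathcal M(\mathbb CQ)$.

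**Reconstruction algebras.** Let $X\to\operatorname{Spec}R$ be the minimal resolution of an affine surface with one singular point, which is rational. The curves $E_i\cong\mathbb P^1$ meet transversally and form a tree, with $E_i^2=-n_i\le-2$.

After passing to an étale neighbourhood of the point, $X$ carries the tilting bundle $T=\mathcal O\oplus\bigoplus_{i\in I}T_i$ of [VdB1, §3.5]. Put $A=\operatorname{End}(T)^{\rm op}$. The reconstruction algebra $\Lambda$ is the completion of $A$ at the singular point. (Some authors use the opposite algebra.)

The equivalence $D^b(X)\simeq D^b(A)$ sends
$$S_0=\mathcal O_Z,\qquad S_i=\mathcal O_{E_i}(-1)[1]\quad(i\in I)$$
to the simple $\Lambda$-modules. Every finite-dimensional $\Lambda$-module $M$ lies in an exact sequence of modules
$$0\to F[1]\to M\to G\to0,\tag{2.2}$$
where $F$ and $G$ are sheaves supported on the exceptional curve, with $H^0(F)=0$ and $H^1(G)=0$ [VdB1, §3].

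**Reflections.** The next lemma is an elementary form of the reflection functors and of the spherical twists of [ST].

**Lemma 2.1.** *Work in a $\mathbb C$-linear abelian category with finite-dimensional $\operatorname{Hom}$ and $\operatorname{Ext}^1$. Let $S$ and $F$ be bricks with $\operatorname{Ext}^1(S,S)=0$ and $\operatorname{Hom}(F,S)=0$. Put $U=\operatorname{Hom}(S,F)$. Assume that:*

* *the evaluation $U\otimes S\to F$ is injective, with cokernel $G$;*
* *there is a perfect pairing between $\operatorname{Ext}^1(S,G)$ and $\operatorname{Ext}^1(G,S)$ for which the two actions of $\operatorname{End}(G)$ are adjoint.*

*Then $\operatorname{Hom}(S,G)=\operatorname{Hom}(G,S)=0$, and there is a brick $F'$ with $\operatorname{Hom}(S,F')=0$ in an exact sequence*
$$0\to G\to F'\to S^{\oplus b}\to0,\qquad b=\operatorname{ext}^1(G,S)-\dim U.$$
*If the pairing is functorial in $G$, then $S$ and $F'$ determine $F$ up to isomorphism.*

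*Proof.* The two vanishings follow from the long exact sequences. The connecting map $U^*\to\operatorname{Ext}^1(G,S)$ is injective because $\operatorname{Hom}(F,S)=0$. An endomorphism of $G$ preserving the subspace $U^*$ lifts to $F$, so it is a scalar.

Let $W\subseteq\operatorname{Ext}^1(S,G)$ be the annihilator of $U^*$, and $F'$ the tautological extension of $W\otimes S$ by $G$. Then $\operatorname{Hom}(S,F')=0$. An endomorphism $\psi$ of $F'$ preserves $G$. Its restriction preserves $W$, hence $U^*$, so it equals a scalar $c$. The map $\psi-c$ factors through a morphism $W\otimes S\to F'$, and therefore vanishes.

Finally, $G$ is the common kernel of the maps $F'\to S$. The extension $F'$ then gives back $W$, hence $U^*$, hence $F$. ∎

Suppose that $S$ and $F$ have classes $e_i$ and $d$, and put $u=\dim U$. If $\operatorname{ext}^1(G,S)=-(d-ue_i,e_i)$, then $b=u-(d,e_i)$, so that
$$F'\ \text{has class}\ s_id.\tag{2.3}$$
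We recover a known fact (compare [CB2]).

**Corollary 2.2.** *The dimension vector of a finite-dimensional brick over $\Pi(Q)$ is a positive root.*

*Proof.* Let $M$ be a brick different from the vertex simple $S_i$. One of $\operatorname{Hom}(M,S_i)$ and $\operatorname{Hom}(S_i,M)$ vanishes, since otherwise $M$ would have a nonzero endomorphism factoring through $S_i$. Replacing $M$ by its dual if necessary, we may assume that the first one does. Now apply Lemma 2.1, (2.1), (2.3) and (R). ∎

## 3. Bricks on a curve in a surface

In this section $X$ is any smooth quasi-projective surface, and $D=\bigcup_{i\in I}C_i$ is a reduced projective curve in it. Sheaves are coherent and set-theoretically supported on $D$. The *cycle* of $F$ is the vector $d\in\mathbb N^I$ of its lengths at the generic points of the $C_i$.

A brick has connected support. If its cycle is nonzero it is also pure, since a subsheaf $\mathcal O_p$ would give a nonscalar endomorphism $F\to\mathcal O_p\to F$.

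**Theorem 3.1.** *Assume that $D$ is minimal.*

1. *The cycle of a one-dimensional brick is a positive root of $\Gamma(D)$.*
2. *Delete the loops of $\Gamma(D)$ and choose an acyclic orientation. Every Schur root of this quiver is the cycle of a brick.*
3. *Let $d$ be a real root. There are finitely many bricks with cycle $d$, up to twisting by line bundles on the formal neighbourhood of $D$. Each of them is an $\mathcal O_{C_i}$-module at the generic point of every component with $C_i^2\le-3$.*
4. *If $D$ is connected, the set of cycles of bricks is finite if and only if $\Gamma(D)$ is of type $A$, $D$ or $E$.*

*For arbitrary $D$, attach $C_i^2+2$ infinite chains to each vertex of $\Gamma(D)$ given by a smooth rational component with $C_i^2\ge-1$. The cycle of a one-dimensional brick is then the restriction to $I$ of a positive root of the enlarged graph.*

By adjunction, the left-hand side of (1.1) equals $-(d,d)$. Theorem 3.1 therefore implies Theorem B. Its proof rests on the following construction.

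**Proposition 3.2.** *Let $D$ be minimal, and $\widehat X$ the completion of $X$ along $D$. There are a smooth formal surface $X_0$ along the same curve $D$, and a morphism $\rho\colon\widehat X\to X_0$, such that:*

* *$\rho$ is the identity on $D$, and an isomorphism outside finitely many smooth points of $D$;*
* *every smooth rational component has normal bundle $\mathcal O(-2)$ in $X_0$;*
* *$\rho_*$ preserves coherence and cycles, and is fully faithful on pure one-dimensional sheaves.*

*Proof.* Let $C$ be a smooth rational component with $C^2=-n<-2$. Choose a nonempty affine open set $V\subset C$ disjoint from the other components. The conormal bundle is trivial on $V$. By the infinitesimal lifting property, $\mathcal O_{\widehat X}|_V\cong\mathcal O_V[[y]]$.

Choose $f\in\mathcal O(V)$ with exactly $n-2$ zeros, all simple. Over $V$, replace the structure sheaf by its subsheaf
$$\mathcal O_V[[fy]]\subset\mathcal O_V[[y]].$$
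Nothing changes where $f\neq0$, so the new sheaf glues with the old one. Doing this for each such $C$ defines $X_0$ and $\rho$. The new conormal bundle of $C$ has colength $n-2$ in the old one, so its degree is $2$.

The functor $\rho_*$ is restriction of scalars. Our sheaves are coherent over $\mathcal O_V$, so coherence is preserved, and so are the generic lengths. A morphism $\rho_*F\to\rho_*G$ commutes with $f$ and with $fy$. If $G$ is pure, then $f$ acts injectively on it, and the morphism also commutes with $y$. ∎

On $X_0$ we use the abelian category of coherent sheaves killed by a power of the ideal of $D$.

**Lemma 3.3.** *Let $F$ be a brick on $X_0$ with cycle $d$. Let $i$ be a loop-free vertex with $d_i>0$ and $d\ne e_i$. Then Lemma 2.1 applies to $F$ and a suitable $S=\mathcal O_{C_i}(m)$, and the resulting brick has cycle $s_id$.*

*Proof.* Write $C=C_i$. The subsheaf of $F$ killed by the ideal of $C$ is a nonzero vector bundle on $C\cong\mathbb P^1$. Let $m$ be the largest degree of a line bundle summand, and $S=\mathcal O_C(m)$. Then $\operatorname{Hom}(S,F)\otimes S\to F$ is injective.

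A nonzero map $F\to S$, followed by an inclusion $S\to F$, would be an automorphism of $F$, and this would force $d=e_i$. So $\operatorname{Hom}(F,S)=0$. Also $\operatorname{Ext}^1(S,S)=0$, because $H^1(\mathcal O_C)=H^0(N_C)=0$.

For a sheaf $G$, let $P=G\otimes^{L}\mathcal O_C\in D^b(C)$. Since $C$ is a Cartier divisor,
$$R\operatorname{Hom}(G,S)=R\operatorname{Hom}_C(P,S),\qquad R\operatorname{Hom}(S,G)=R\operatorname{Hom}_C(S,P\otimes N_C[-1]).$$
As $N_C\cong\omega_C$, Serre duality on $C$ gives isomorphisms $\operatorname{Ext}^j(G,S)^*\cong\operatorname{Ext}^{2-j}(S,G)$, functorial in $G$.

If $G$ has cycle $g$, then $P$ has rank $0$ and degree $\chi(G)-\chi(G(-C))=-(g,e_i)$. Thus $\chi(G,S)=(g,e_i)$. For the cokernel $G$ in Lemma 2.1, both $\operatorname{Hom}(G,S)$ and $\operatorname{Ext}^2(G,S)$ vanish. Hence $\operatorname{ext}^1(G,S)=-(g,e_i)$, and (2.3) applies. ∎

The next two lemmas take place on $X$.

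**Lemma 3.4.** *Let $Q$ be an acyclic orientation of $\Gamma(D)$ with its loops deleted, and let $L_i$ be a line bundle on $C_i$. There is an exact fully faithful functor from representations of $Q$ to sheaves which sends the simple representations to the $L_i$.*

*Proof.* Let $k$ be a source of $Q$. By induction, let $\Phi$ be such a functor for $Q\setminus\{k\}$. Between pure sheaves with no common component, $\operatorname{Hom}$ vanishes, and so does $\operatorname{Ext}^2$ by Serre duality.

Thus $M\mapsto\operatorname{Ext}^1(L_k,\Phi M)$ is exact, so it is represented by a projective representation. Its value on the $j$-th simple has dimension $C_k\cdot C_j$. It is therefore isomorphic to $M\mapsto\bigoplus_jM_j^{\oplus C_k\cdot C_j}$.

A representation of $Q$ is consequently the same as a representation $M$ of $Q\setminus\{k\}$ together with a linear map $M_k\to\operatorname{Ext}^1(L_k,\Phi M)$. Send it to the corresponding extension of $M_k\otimes L_k$ by $\Phi M$. There are no maps in either direction between $L_k$ and $\Phi M$. Hence morphisms between two such extensions are exactly the compatible pairs of morphisms between their ends. The functor is exact because it is exact on both ends. ∎

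**Lemma 3.5.** *Let $F$ be a brick with cycle $d\ne0$, and let $\varepsilon$ be the cycle of $\mathcal End(F)$. Then*
$$(d,d)+\sum_i(d_i^2-\varepsilon_i)\,K_X\cdot C_i\le2.$$

*Proof.* The complex $R\mathcal Hom(F,F)$ is self-dual and has cohomology in degrees $0$ and $1$. Let $\mathcal E=\mathcal End(F)$, and let $G$ be the quotient of $\mathcal Ext^1(F,F)$ by its zero-dimensional part. Self-duality gives $\mathcal E\cong\mathcal Ext^1(G,\mathcal O_X)$. So $G$ has cycle $\varepsilon$, and $\chi(\mathcal E)=-\chi(G\otimes\omega_X)$. Therefore
$$-\Big(\sum d_iC_i\Big)^2=\chi(F,F)\le\chi(\mathcal E)-\chi(G)=2\chi(\mathcal E)+\sum\varepsilon_i\,K_X\cdot C_i.$$
Now use $\chi(\mathcal E)\le h^0(\mathcal E)=1$ and adjunction. ∎

*Proof of Theorem 3.1.* By Lemma 3.3 and (R), the nonzero cycles of bricks on $X_0$ are positive roots. Proposition 3.2 then gives (1). Part (2) follows from Lemma 3.4.

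(3) For each $j$, choose a formal curve transversal to $C_j$ at a general point. These divisors define line bundles on $\widehat X$ and on $X_0$. They give an action of $\mathbb Z^I$ by twisting, which commutes with $\rho_*$. We show by induction on $\sum d_j$ that the bricks on $X_0$ with a given real root $d$ as cycle form finitely many orbits.

This is clear for $d=e_i$, as the bricks are the line bundles on $C_i$. Otherwise fix $i$ with $(d,e_i)>0$ and put $d'=s_id$. Lemmas 2.1 and 3.3 give an injective equivariant map $F\mapsto(F',m)$ on isomorphism classes, where $F'$ has cycle $d'$. By induction we may fix $F'$. There are two cases.

* If $d'_i=0$, the $i$-th twist fixes $F'$ and shifts $m$ by one.
* If $d'_i>0$, the condition $\operatorname{Hom}(\mathcal O_{C_i}(m),F')=0$ bounds $m$ from below. The condition $\hom(F',\mathcal O_{C_i}(m))=b\le d'_i$ bounds it from above.

This proves finiteness.

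The components in the support of a real root are smooth and rational, so they satisfy $K_X\cdot C_i\ge0$. The endomorphism module of a module of length $d_i$ over a discrete valuation ring has length at most $d_i^2$. Equality holds only if the maximal ideal acts as zero. Since $(d,d)=2$, the second assertion of (3) follows from Lemma 3.5.

(4) If $\Gamma(D)$ has no loops, this follows from (1) and (2). Suppose that $p_a(C_i)\ge1$. Then $C_i$ has a finite birational cover which is either smooth of positive genus or a nodal or cuspidal cubic. Such a curve has stable bundles of every rank (see [FMW] for the singular cubics). Direct image under a finite birational map is fully faithful on torsion-free sheaves, so we obtain bricks with unbounded cycles.

It remains to treat nonminimal $D$. Let $F$ be a one-dimensional brick, and $p$ a general point of a component $C_i$ with $d_i>0$. Near $p$, take a minimal presentation
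$$0\to\mathcal O^g\xrightarrow{\ \phi\ }\mathcal O^g\to F\to0,\qquad g\ge1,\quad \phi(p)=0.$$
Let $\pi$ be the blow-up of $p$, with exceptional curve $e$. Then $\pi^*\phi$ extends to a map $\mathcal O(e)^g\to\mathcal O^g$. Its cokernel glues with $F$ to a sheaf $F_1$, of multiplicity $d_i-g$ along $e$.

We have $\pi_*F_1=F$, and $\pi^*F\to F_1$ is surjective. Hence $\operatorname{End}(F_1)$ injects into $\operatorname{End}(F)$, and $F_1$ is a brick.

Apply this at $C_i^2+2$ points of each smooth rational component of the support with $C_i^2\ge-1$. Whenever a new exceptional curve has positive multiplicity, apply it again at one general point of that curve. The multiplicities decrease strictly, so the process stops. The final brick has minimal support, whose graph is a full subgraph of the enlarged graph. Now use (1). ∎

**Remark 3.6.** A pure sheaf on $X_0$ which is generically an $\mathcal O_{C_i}$-module along each modified component comes from $\widehat X$: one lets $y$ act as zero. So for a real root, the bricks on $X$ correspond bijectively to the bricks on $X_0$ with this property.

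## 4. Reconstruction algebras and preprojective algebras

We return to the minimal resolution $X$ of a rational singularity.

### 4.1. The extended graph

Write $Z=\sum z_iE_i$ and $m_i=-Z\cdot E_i\ge0$, so that $\widetilde\Gamma$ has $m_i$ edges between $0$ and $i$. We identify the class of $S_i$ with $e_i$, and denote by $\delta$ the class of a point. A sheaf with cycle $d$ and Euler characteristic $\chi$ has class $\chi\delta-d$. Since $\chi(\mathcal O_Z)=1$, we get $\delta=e_0+\sum z_ie_i$. For the form of $\widetilde\Gamma$,
$$(\delta,e_i)=(2-n_i)z_i\le0,\qquad(\delta,e_0)=2+Z^2\le0.$$
So $\delta$ is an imaginary root. The graph $\widetilde\Gamma$ is affine if all $n_i=2$, and indefinite otherwise.

The bundle $\omega_X$ has nonnegative degree on each $E_i$, so it is globally generated [Li, Theorem 12.1]. Fix $\sigma\in H^0(X,\omega_X)$ which does not vanish identically on any $E_i$, and does not vanish at any point $E_i\cap E_j$. For $\xi\in\operatorname{Ext}^1(S_i,S_j)$, write $\xi\sigma\in\operatorname{Ext}^1(S_i\otimes\omega_X^{-1},S_j)$ for its composition with multiplication by $\sigma$.

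**Lemma 4.1.** *Let $i\ne j$ be elements of $I$.*

1. *$\operatorname{Ext}^1(S_0,S_0)=\operatorname{Ext}^1(S_i,S_i)=0$.*
2. *$\operatorname{ext}^1(S_i,S_j)=E_i\cdot E_j$ and $\operatorname{ext}^1(S_0,S_i)=m_i$.*
3. *$\operatorname{Ext}^2(S_i,S_j)=\operatorname{Ext}^2(S_0,S_i)=0$.*
4. *The map $\xi\mapsto\xi\sigma$ is injective on $\operatorname{Ext}^1(S_i,S_j)$ and on $\operatorname{Ext}^1(S_i,S_0)$.*

*Proof.* Resolve $\mathcal O_Z$ by $\mathcal O(-Z)\to\mathcal O$. Since $H^0(\mathcal O_Z(Z))=H^1(\mathcal O_Z)=0$, we get $\operatorname{Ext}^1(S_0,S_0)=0$. Since $\mathcal O_{E_i}(-1)$ has no cohomology, we get
$$\operatorname{Ext}^p(S_0,S_i)=H^p(\mathbb P^1,\mathcal O(-1-m_i)).$$
The group $\operatorname{Ext}^1(S_i,S_i)$ vanishes because $E_i$ is rational with negative normal bundle.

For $i\neq j$, the only local Ext sheaf between $S_i$ and $S_j$ is $\mathcal Ext^1\cong\mathcal O_{E_i\cap E_j}$, on which $\sigma$ acts invertibly.

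Finally, $\operatorname{Ext}^1(S_i,S_0)=\operatorname{Hom}(\mathcal O_{E_i}(-1),\mathcal O_Z)$. A nonzero element is an injective map, because $\mathcal O_Z$ is pure. Its composition with $\sigma|_{E_i}\ne0$ is therefore nonzero. ∎

### 4.2. The main result

Recall that $Q$ is an orientation of $\widetilde\Gamma$ in which $0$ is a source. It is acyclic, since $\Gamma$ is a tree.

**Theorem 4.2.** *There are continuous surjections $\widehat\Pi(Q)\to\Lambda\to\mathbb CQ$ which preserve the vertex idempotents. Their composition sends $a\mapsto a$ and $a^*\mapsto0$.*

Take a minimal presentation $\Lambda=P/J$. Here $P$ is a completed path algebra with arrow ideal $\mathfrak m$, and $J\subseteq\mathfrak m^2$ is a closed ideal. The arrows from $i$ to $j$ form a basis of $\operatorname{Ext}^1(S_i,S_j)^*$. The minimal generators of $J$ from $i$ to $j$ form a basis of $\operatorname{Ext}^2(S_i,S_j)^*$.

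Let $\mathcal C\subset P$ be the closed span of the commutators $[p,p']$, where $p$ and $p'$ are paths of positive length running in opposite directions between the same two vertices. The 2-form gives a relation in $\mathcal C$.

**Proposition 4.3.** *There is an element $r\in J\cap\mathcal C$ whose quadratic part $r_2$ has the following property. For all vertices $i,j$, regard the terms of $r_2$ along the paths $i\to j\to i$ as a bilinear form on $\operatorname{Ext}^1(S_j,S_i)\times\operatorname{Ext}^1(S_i,S_j)$. Then $\xi\in\operatorname{Ext}^1(S_i,S_j)$ lies in the kernel of this form if and only if $\xi\sigma=0$.*

*Proof.* See Appendix A. ∎

*Proof of Theorem 4.2.* By Lemma 4.1(1) and (2), the arrows of $P$ are the arrows of $Q$ together with some arrows in the reverse directions. By Lemma 4.1(4) and Proposition 4.3, the form $r_2$ has no kernel on the reverse arrows. Also, $r_2$ is a linear combination of commutators of arrows.

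After a linear change of basis, we may therefore label the reverse arrows as $a^*$, with $a$ in a subset $Q'$ of the arrows of $Q$, in such a way that
$$r_2=\sum_{a\in Q'}[a,a^*].$$

We claim that there are elements $x_a,y_a\in\mathfrak m$, for all arrows $a$ of $Q$, such that
$$r=\sum_{a\in Q}[x_a,y_a].\tag{4.1}$$
Here $x_a$ is to be parallel to $a$, and $y_a$ opposite to $a$. Modulo $\mathfrak m^2$ we require $x_a\equiv a$, and $y_a\equiv a^*$ for $a\in Q'$, and $y_a\equiv0$ for $a\notin Q'$.

These leading terms solve (4.1) modulo $\mathfrak m^3$. Suppose that we have a solution modulo $\mathfrak m^N$, with $N\ge3$. The error lies in $\mathcal C$. By rotating a cycle one arrow at a time, any commutator of paths can be written as a sum of commutators of an arrow with a path. So the part of degree $N$ of the error has the form
$$\sum_{a\in Q}[a,u_a]+\sum_{a\in Q'}[v_a,a^*],$$
with $u_a$ and $v_a$ of degree $N-1$. Replace $y_a$ by $y_a+u_a$ for all $a$, and $x_a$ by $x_a+v_a$ for $a\in Q'$. This solves (4.1) modulo $\mathfrak m^{N+1}$. The process converges, which proves the claim.

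Since $r\in J$, the assignment $a\mapsto x_a$, $a^*\mapsto y_a$ defines a continuous homomorphism $\widehat\Pi(Q)\to\Lambda$. The elements $x_a$ for $a\in Q$ and $y_a$ for $a\in Q'$ are free topological generators of $P$, so it is surjective.

Define $P\to\mathbb CQ$ on these generators by $x_a\mapsto a$ and $y_a\mapsto0$. It kills every element of $\mathfrak m$ running from $i$ to $j$ whenever $Q$ has no path of positive length from $i$ to $j$. As $Q$ is acyclic, this applies to all the $y_a$. By Lemma 4.1(3), each minimal generator of $J$ either runs from a vertex to itself or ends at the source $0$, so it applies to these as well. Hence the map factors through $\Lambda$. ∎

By Lemma 4.1(2), no graph on the same vertices with fewer edges can replace $\widetilde\Gamma$ in the first surjection.

**Corollary 4.4.**

(i) *The dimension vector of a finite-dimensional brick over $\Lambda$ is a positive root of $\widetilde\Gamma$. Every Schur root of $Q$ occurs.*

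(ii) *The variety $\operatorname{Rep}(\Lambda,v)$ has dimension*
$$\sum_{\{i,j\}\ \text{edge of}\ \Gamma}v_iv_j+v_0\sum_{i\in I}m_iv_i.$$
*Its components of this dimension are components of Lusztig's nilpotent variety.*

(iii) *There is an isomorphism $\mathcal M(\Lambda)\cong U(\mathfrak n^+)$.*

(iv) *Let $\underline\Lambda$ be the quotient of $\Lambda$ by the ideal generated by the idempotent at $0$. Then $\underline\Lambda$ has finitely many bricks, or equivalently is $\tau$-tilting finite, if and only if $\Gamma$ is of type $A$, $D$ or $E$.*

*Proof.* Theorem 4.2 gives full embeddings of categories of finite-dimensional modules,
$$\operatorname{mod}\mathbb CQ\subseteq\operatorname{mod}\Lambda\subseteq\operatorname{mod}\widehat\Pi(Q).$$
Each subcategory is closed under submodules and quotients, and the corresponding inclusions of varieties are closed. So (i) follows from Corollary 2.2, and (ii) from (L1).

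Restriction of functions gives surjective algebra homomorphisms $\mathcal M(\widehat\Pi(Q))\to\mathcal M(\Lambda)\to\mathcal M(\mathbb CQ)$. Their composition is bijective by (L2), which proves (iii).

The finite-dimensional algebra $\underline\Lambda$ lies between the completed preprojective algebra and a path algebra of $\Gamma$. In Dynkin type the former has finitely many bricks [Mi, DIJ]. Otherwise the latter has infinitely many. The equivalence with $\tau$-tilting finiteness is proved in [DIJ]. ∎

### 4.3. Stability parameters

Let $\theta$ be a real linear form on dimension vectors. A module $M$ is *$\theta$-stable* if $\theta(M)=0$ and $\theta(N)<0$ for all submodules $0\ne N\ne M$ [Ki].

The walls for framed modules occur only at parameters admitting such an $M$. Indeed, a strictly semistable framed module has a stable factor on which the framing vanishes. By Corollary 4.4(i), all walls therefore lie on root hyperplanes of $\widetilde\Gamma$. In the region containing the parameters for which the points of $X$ are stable, Theorem 3.1 gives more.

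**Proposition 4.5.** *Suppose that $\theta(e_i)>0$ for all $i\in I$. Then the dimension vector of a $\theta$-stable module is $\delta$ or $k\delta\pm\alpha$, where $k\ge0$ and $\alpha$ is a positive root of $\Gamma$.*

*Proof.* Let $M$ be stable, and suppose that both $F$ and $G$ in (2.2) are nonzero. Let $f$ and $g$ be their cycles, and put $t=\theta(\delta)$. Stability requires
$$\theta(F[1])=-t\chi(F)+\theta(f)<0,\qquad\theta(G)=t\chi(G)-\theta(g)>0.$$
Since $\chi(F)\le0$ and $\theta(f)\geq 0$, the first inequality forces $t<0$. Since $\chi(G)\ge0$ and $\theta(g)\ge0$, the second forces $t>0$.

Thus $M$ is a sheaf or a shifted sheaf. A zero-dimensional brick is a point, and Theorem 3.1(1) applies to the others. ∎

When $\Gamma$ is of Dynkin type, in particular for every quotient singularity, the walls in this region lie in the corresponding affine $ADE$ arrangement.

### 4.4. Comparison with Nakajima quiver varieties

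A *framed* $\Lambda$-module is a finite-dimensional module $M$ with linear maps $M_i\to\mathbb C^{w_i}$. By Theorem 4.2 it is a solution of Nakajima's moment map equation for $\widetilde\Gamma$, with the reverse framing maps set to zero.

Its submodules over $\Lambda$ and over $\widehat\Pi(Q)$ are the same, so the two notions of semistability agree for every parameter. Taking GIT quotients of the closed invariant inclusion, we obtain a closed embedding of the moduli space of framed $\Lambda$-modules in the quiver variety $\mathfrak M_\theta(v,w)$. Together with Corollary 4.4, this proves Theorem A.

For $X_n$ with $n\ge2$, no completion is needed. The algebra $B_n$ of [BBLR] has arrows $a_1,a_2\colon0\to1$ and $c_1,\dots,c_n\colon1\to0$. Its completion is our $\Lambda$ with the two vertex labels interchanged. Its framed relations can be rewritten as
$$[c_q,a_1]+[c_{q+1},-a_2]+i_qj=0,\qquad q=1,\dots,n-1.$$
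Each of these is the moment map equation of the Kronecker quiver $K_n$ with arrows $c_1,\dots,c_n$, after substituting $c_q^*=a_1$, $c_{q+1}^*=-a_2$, and zero for the other reverse arrows.

By the main theorem of [BBLR], the Hilbert scheme is the locus where all $i_q$ vanish. Hence $\operatorname{Hilb}^c(X_n)$ is a closed subvariety of the Nakajima variety of $K_n$ with
$$v=(c,c),\qquad w=(1,0),\qquad\theta=(2c,1-2c).$$
In this example the stable dimension vectors can be listed exactly.

**Corollary 4.6.** *Let $n\ge3$, use the labels of [BBLR], and let $v\ne0$ satisfy $\theta(v)=0$.*

1. *If $\theta_0>0>\theta_1$, a $\theta$-stable $B_n$-module of dimension $v$ exists if and only if $v=(1,1)$ or $|v_0-v_1|=1$.*
2. *If $\theta_0<0<\theta_1$, one exists if and only if $v_0^2+v_1^2-nv_0v_1\le1$.*

*Proof.* A brick supported away from the singular point has dimension $(1,1)$. For the other bricks, necessity follows from Proposition 4.5 in the first case and from Corollary 4.4(i) in the second.

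For existence, set all $c_q=0$ in the first case and $a_1=a_2=0$ in the second. The relations become vacuous, and the listed vectors are the Schur roots of $K_2$ and $K_n$ respectively. A Schur root has a stable representation for some parameter [Ki]. With two vertices, that parameter is a positive multiple of $\theta$. ∎

## Appendix A. Proof of Proposition 4.3

The argument adapts Van den Bergh's proof that complete Calabi–Yau algebras are exact [VdB2] to a class which need not be nondegenerate. The passage from a closed noncommutative 2-form to a sum of commutators is also the mechanism behind the moment maps of [CBEG].

### A.1. Two-forms as Hochschild classes

The tilting bundle identifies the derived category of $X\times X$ with that of $A$-bimodules. The bimodule $A$ corresponds to $\mathcal O_\Delta$, so it is perfect. Its dual $A^!=R\operatorname{Hom}_{A^e}(A,A^e)$ corresponds to $\Delta_*\omega_X^{-1}[-2]$. For every bimodule $N$ we have
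$$A\otimes^L_{A^e}N\cong R\operatorname{Hom}_{A^e}(A^!,N).\tag{A.1}$$
Taking $N=A$ gives $HH_p(A)=\operatorname{Ext}^{2-p}(\Delta_*\omega_X^{-1},\mathcal O_\Delta)$. Therefore
$$HH_2(A)=H^0(X,\omega_X),\qquad HH_p(A)=0\quad(p\ge3).\tag{A.2}$$

Now take $N=\operatorname{Hom}_{\mathbb C}(M,M')$, with $M$ and $M'$ finite-dimensional. Then (A.1) gives a natural duality
$$\operatorname{Ext}^p(M',M)^*\cong\operatorname{Ext}^{2-p}(M\otimes\omega_X^{-1},M').\tag{A.3}$$
The action map $A\to\operatorname{End}_{\mathbb C}(S_i)$ sends $\sigma\in HH_2(A)$ to a linear form $\sigma_i$ on $\operatorname{Ext}^2(S_i,S_i)$. Under (A.3), this form is the multiplication map $\sigma\colon S_i\otimes\omega_X^{-1}\to S_i$.

Let $\xi\in\operatorname{Ext}^1(S_i,S_j)$. By naturality, the linear form $\eta\mapsto\sigma_i(\eta\xi)$ on $\operatorname{Ext}^1(S_j,S_i)$ corresponds under (A.3) to $\pm\xi\sigma$. Hence
$$\sigma_i(\eta\xi)=0\ \text{ for all }\eta\quad\Longleftrightarrow\quad\xi\sigma=0.\tag{A.4}$$

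### A.2. An exactness lemma

Let $\mathfrak r$ be the radical of $\Lambda$, let $\ell$ be the span of the vertex idempotents, and put $\Lambda_N=\Lambda/\mathfrak r^N$. We use normalized Hochschild and cyclic complexes relative to the separable algebra $\ell$ [Lo]. We discard the direct summand contributed by $\ell$ itself, and set
$$\widehat{HH}_p=\varprojlim_NHH_p(\Lambda_N),\qquad\widehat{HC}_p=\varprojlim_NHC_p(\Lambda_N).$$
The complexes of $\Lambda_N$ are finite-dimensional in each degree. So these inverse limits are exact, and they are computed by the completed complexes of $\Lambda$.

**Lemma A.1.** *Connes' operator $B\colon\widehat{HC}_1\to\widehat{HH}_2$ is surjective.*

*Proof.* Resolve $A$ by finitely generated projective bimodules. Since $A^e$ is finite over the noetherian ring $R\otimes R$, completing gives a projective resolution of $\Lambda$ by pseudocompact bimodules. The completed bar resolution is another such resolution. Thus $\widehat{HH}_p=HH_p(A)\otimes_R\widehat R$ for $p>0$. By (A.2), this vanishes for $p\ge3$.

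Connes' exact sequence now shows that the periodicity maps $\widehat{HC}_{p+2}\to\widehat{HC}_p$ are surjective for $p\ge2$.

By Goodwillie's theorem [Go], periodic cyclic homology in characteristic zero is unchanged by nilpotent extensions. Applied to $\Lambda_N\to\ell$, it gives $\varprojlim_kHC_{2+2k}(\Lambda_N)=0$. Interchanging the limits, we get $\varprojlim_k\widehat{HC}_{2+2k}=0$.

A tower of surjections with zero limit is zero, so $\widehat{HC}_2=0$. The lemma follows from the exact sequence $\widehat{HC}_1\to\widehat{HH}_2\to\widehat{HC}_2$. ∎

### A.3. Conclusion

By Lemma A.1, the image of $\sigma$ in $\widehat{HH}_2$ is the class of $B\lambda$, for a completed Hochschild 1-cycle
$$\lambda=\sum_kf_k\otimes g_k,\qquad\sum_k[f_k,g_k]=0\ \text{ in }\Lambda.$$
Here $f_k$ and $g_k$ run in opposite directions between two vertices. We may take both in $\mathfrak r$, since terms with $f_k\in\ell$ are killed by $B$ and by the Hochschild differential.

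Lift them to $\tilde f_k,\tilde g_k\in\mathfrak m$ by a continuous $\ell$-bimodule section of $\mathfrak m\to\mathfrak r$, and put
$$r=\sum_k[\tilde f_k,\tilde g_k].$$
Then $r\in J\cap\mathcal C$.

Regard $\xi\in\operatorname{Ext}^1(S_i,S_j)$ and $\eta\in\operatorname{Ext}^1(S_j,S_i)$ as linear forms on $\mathfrak r/\mathfrak r^2=\mathfrak m/\mathfrak m^2$. Up to sign, their Yoneda product is the bar cocycle $f\otimes g\mapsto\eta(f)\xi(g)$. Since
$$B\lambda=\sum_k(1\otimes f_k\otimes g_k-1\otimes g_k\otimes f_k),$$
we obtain
$$\pm\sigma_i(\eta\xi)=\sum_k\big(\eta(f_k)\xi(g_k)-\eta(g_k)\xi(f_k)\big)=(\eta\otimes\xi)(r_2).$$
Proposition 4.3 now follows from (A.4). ∎
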